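\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}[lemma]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\lo}{\mathfrak{m}}
\newcommand{\up}{\mathfrak{M}}
\newcommand{\nl}{\mathfrak{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tmix}{\mathfrak{t}_{\mathrm{mix}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Logarithmic Mixing of Geodesic Walks]{Logarithmic Mixing of Geodesic Walks with Long Steps}
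\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic walk samples from the uniform distribution on a closed Riemannian manifold by repeatedly following a geodesic in a random direction. Suppose that the sectional curvature lies between $\lo>0$ and $\up$, and let $\kappa=\up/\lo$. Mangoubi and Smith proved that the walk with short steps reaches Wasserstein error $\epsilon/\sqrt{\lo}$ in $\cO(\kappa\log\frac1\epsilon)$ steps. We prove that with steps of random length between $1/\sqrt{\lo}$ and $2/\sqrt{\lo}$ it needs only $\cO(\log\kappa+\log\frac1\epsilon)$ steps, from every starting point and in every dimension, and that this bound is attained. One short initial step replaces $\log\kappa$ by $\log\log\kappa$, which is again attained. The upper bounds rest on an entropy contraction that does not involve $\up$. We also obtain a dimension-free bound $\cO(\kappa\log\frac\kappa\epsilon)$ when the Ricci curvature is at least $(d-1)\lo$ and $|\sec|\le\up$, and show that a power of $\kappa$ is then unavoidable.
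\end{abstract}

\section{Introduction}

Probability distributions on manifolds arise in statistics and computer science, for instance as conditional laws on level sets or as surface measures of convex bodies; see \cite{DHS} for a survey. Mangoubi and Smith \cite{MS} analyzed a natural Markov chain for the uniform distribution $\Pi$ on a closed manifold $\cM$. This chain, the \emph{geodesic walk}, picks a uniform unit tangent vector at its current position and follows the corresponding geodesic for a prescribed length.

Their main theorem assumes that the sectional curvature satisfies $0<\lo\le\sec\le\up$. It shows that the walk with step length $\pi/(2\sqrt{\up})$ comes within Wasserstein distance $\epsilon/\sqrt{\lo}$ of $\Pi$ in $\cO(\kappa\log\frac1\epsilon)$ steps, where $\kappa=\up/\lo$. The bound does not depend on the dimension $d$. The factor $\kappa$ comes from the step length: their coupling is only known to contract until nearby geodesics can first focus. In this paper we analyze steps as long as the largest possible diameter, along which geodesics may focus many times.

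\subsection{Main Results}

Take the step lengths independent and uniform on $[1/\sqrt{\lo},2/\sqrt{\lo}]$, and let $\tmix(\epsilon)$ be the number of steps needed to reach Wasserstein error $\epsilon/\sqrt{\lo}$ from the worst starting point. Our main result (Theorems \ref{thm:mixing} and \ref{thm:lower}) is that, for all $\epsilon$ below a universal constant,
\begin{equation}\label{eq:main}
\sup_{\cM\,:\,\lo\le\sec\le\up}\tmix(\epsilon)\ \asymp\ \log\kappa+\log\frac1\epsilon .
\end{equation}
The supremum is over manifolds of all dimensions, and the implied constants are universal. The gain is not merely a matter of counting long steps as single steps. Up to logarithmic factors, the total length of geodesic traversed falls from $\sqrt{\kappa/\lo}$ to $1/\sqrt{\lo}$.

Behind \eqref{eq:main} is Theorem \ref{thm:entropy}: if $\sec\ge\lo$, then each step multiplies the relative entropy by at most $91/92$. No upper bound on the curvature is needed. Such a bound enters only because a point mass has infinite entropy. If the first step is made short, then $\cO(\log\log(3\kappa)+\log\frac1\epsilon)$ steps suffice in Wasserstein distance, and $\cO(\log\log(3\kappa)+\log\frac d\epsilon)$ suffice in total variation (Theorem \ref{thm:short}). It is tempting to conjecture that $\kappa$ can be removed from these bounds altogether. Theorem \ref{thm:lower} disproves this: both the $\log\kappa$ and the $\log\log\kappa$ terms are necessary for the respective walks.

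Mangoubi and Smith ask whether the lower bound on sectional curvature can be weakened to one on Ricci curvature when the steps are long \cite[Section 9.2]{MS}. We show that if $\Ric\ge(d-1)\lo$ and $|\sec|\le\up$, then $\tmix(\epsilon)=\cO(\kappa\log\frac\kappa\epsilon)$, still with no dependence on $d$ (Theorem \ref{thm:mixing}). Logarithmic mixing fails in this setting. There are examples on which every choice of step lengths needs $\Omega(\sqrt\kappa/\log\kappa)=\Omega(\sqrt d/\log d)$ steps (Theorem \ref{thm:ricci}). In particular, a Ricci bound alone does not give dimension-free mixing.

We know of no earlier improvement of the bound of \cite{MS} on general manifolds. Dimension-free contraction of a long-step walk is known on the round sphere \cite{SS}, and bounds polynomial in $d$ are known for convex subsets of nonnegatively curved manifolds \cite{GS}. Eberle and L\"orler \cite{EL} proved optimal $L^2$ relaxation times for randomized Hamiltonian Monte Carlo (HMC) on manifolds under a lower Ricci bound. However, a distribution concentrated on a small ball has $L^2$ norm exponential in $d$, so the resulting mixing bounds grow linearly with $d$.

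The closest results concern log-concave measures on $\R^d$. There, Chen and Vempala \cite{CV} proved the analogue of the bound of \cite{MS} for HMC with short steps. Lu \cite{Lu} and Li and Lu \cite{LL1,LL2} recently obtained entropy decay at the accelerated rate for kinetic Langevin dynamics. Monmarch\'e and Wang \cite{MW} and Mitra, Srinivasan, Wang and Wibisono \cite{MSWW} did the same for randomized HMC. These entropy results assume Gaussian velocities and an initial law of finite entropy. Theorem \ref{thm:entropy} is the Riemannian, unit-speed counterpart of \cite[Theorem 1]{MSWW}.

\subsection{Proof Techniques}

The geodesic flow conserves entropy in phase space. If the position loses little entropy during a step, then the velocity given the position stays close to uniform. Its covariance then acts as a pressure, which accelerates the law of the position toward $\Pi$. This cannot last long, because that law is never far from $\Pi$.

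We make this precise by bounding the second time derivative of the squared Wasserstein distance to $\Pi$. This idea is due to Lu and Li--Lu \cite{Lu,LL1,LL2}, and its use for a single randomized HMC step is due to \cite{MSWW}. To carry it over we use comparison geometry and a covariance inequality on the sphere, which we derive from Lorentz invariance (Section \ref{sec:velocity}). For Ricci curvature we apply the Monge--Amp\`ere equation partway along the optimal transport (Section \ref{sec:contraction}). To start from a point, we compare with a walk started on an exponentially small ball, using the parallel coupling of \cite{MS} (Section \ref{sec:mixing}).

For the lower bound in \eqref{eq:main} we build a positively curved manifold containing a chain of traps. A long step from any one of them ends, with high probability, extremely close to the next.

\subsection{List of Sections}
\begin{itemize}
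\item Section \ref{sec:prelim} lists our assumptions and the results that we quote.
\item Section \ref{sec:walk} defines the walk.
\item Section \ref{sec:velocity} studies the velocity conditioned on the position.
\item Section \ref{sec:contraction} proves the entropy contraction.
\item Section \ref{sec:mixing} deduces the upper bounds on the mixing time.
\item Section \ref{sec:lower} proves the lower bounds.
\item Section \ref{sec:discussion} describes what remains open.
\end{itemize}

\section{Assumptions and geometric preliminaries}\label{sec:prelim}

\begin{itemize}
\item \textbf{The manifold.} Throughout, $\cM$ is a smooth, closed, connected Riemannian manifold of dimension $d\ge2$, and $\Pi$ is its normalized volume. For constants $0<\lo\le\up$ and $\nl\ge0$ we consider the conditions
\begin{align}
&\Ric\ge(d-1)\lo\quad\text{and}\quad\sec\ge-\nl, \tag{A}\label{A}\\
&|\sec|\le\up, \tag{B}\label{B}\\
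&\lo\le\sec\le\up. \tag{S}\label{S}
\end{align}
The hypothesis \eqref{S} of \cite{MS} implies \eqref{B}, and it implies \eqref{A} with $\nl=0$. We always write $\kappa=\up/\lo$.

\item \textbf{Distances between measures.} We write $W_p$ for the $p$-Wasserstein distance and $\Ent(\nu\mid\sigma)=\int\log\frac{\mathrm d\nu}{\mathrm d\sigma}\dd\nu$ for relative entropy. We abbreviate $\Ent(\mu)=\Ent(\mu\mid\Pi)$. We use the Gibbs inequality $\int\phi\dd\nu\le\Ent(\nu\mid\sigma)+\log\int e^\phi\dd\sigma$. Upper bounds are proved for $W_2$ and lower bounds for $W_1$, so all results hold for both.

\item \textbf{Volume comparison} \cite{Pet}. Under \eqref{A} the diameter is at most $\pi/\sqrt{\lo}$, and the Jacobian of $\exp_x$ is at most $1$ up to the first conjugate point. Moreover,
\begin{equation}\label{eq:BG}
\Pi(B(x,r))\ge(r\sqrt{\lo}/\pi)^d\qquad\text{for }0<r\le\pi/\sqrt{\lo}.
\end{equation}

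\item \textbf{Distance comparison} \cite{CE}. Assume $\sec\ge-\nl$, and let $y=\exp_xw$ with $|w|=\dist(x,y)=r$. Toponogov's hinge theorem, a Taylor expansion in the model space, and the inequality $z\coth z\le1+z^2/3$ give
\begin{equation}\label{eq:hinge}
\tfrac12\dist(\exp_x\xi,y)^2\le\tfrac12r^2-\langle w,\xi\rangle+\tfrac12\big(1+\tfrac13\nl r^2\big)|\xi|^2+\cO(|\xi|^3),
\end{equation}
uniformly in $x$ and $y$. In particular $\nabla^2\frac12\dist(\cdot,y)^2\le(1+\frac13\nl r^2)I$ at $x$ if $x$ is not in the cut locus of $y$.

\item \textbf{Optimal transport} \cite{McC,CMS}. Let $\mu=q\Pi$. The optimal map from $\mu$ to $\Pi$ for $W_2$ is $\exp(-\nabla\varphi)$ for a semiconcave function $\varphi$. For $0<\theta\le1$ the map $F_\theta=\exp(-\theta\nabla\varphi)$ is optimal from $\mu$ to a measure $\mu^\theta=q^\theta\Pi$. At $\mu$-almost every $x$, the function $\varphi$ has an Alexandrov Hessian, $F_\theta(x)$ is not in the cut locus of $x$, and
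\begin{equation}\label{eq:MA}
H_\theta-\theta\nabla^2\varphi\ge0,\qquad q(x)=q^\theta(F_\theta(x))\,Y_\theta\,\det(H_\theta-\theta\nabla^2\varphi).
\end{equation}
Here $H_\theta$ is the Hessian at $x$ of $\frac12\dist(\cdot,F_\theta(x))^2$, and $Y_\theta$ is the Jacobian of $\exp_x$ at $-\theta\nabla\varphi(x)$; see \cite[Sections 4 and 5]{CMS}. The distributional Hessian of $\varphi$ is the sum of its Alexandrov Hessian and a negative semidefinite singular measure \cite[Chapter 6]{EG}.

\item \textbf{Entropy and transport.} If $\Ric\ge(d-1)\lo$, then by \cite{vRS},
\begin{equation}\label{eq:convex}
\Ent(\mu^\theta)\le(1-\theta)\Ent(\mu)-\tfrac12(d-1)\lo\,\theta(1-\theta)W_2(\mu,\Pi)^2.
\end{equation}
The logarithmic Sobolev inequality \cite[Theorem 5.7.4]{BGL} and the Otto--Villani theorem \cite{OV} give
\begin{equation}\label{eq:T2}
W_2(\mu,\Pi)^2\le\frac{2}{d\lo}\Ent(\mu).
\end{equation}
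\end{itemize}

\section{The geodesic walk with long steps}\label{sec:walk}

Let $\gamma_{(x,v)}$ be the geodesic with initial position $x$ and initial velocity $v$.

\begin{algorithm}[H]
\caption{Geodesic walk with random step lengths}\label{alg}
\begin{algorithmic}[1]
\Require a scale $T>0$ and a starting point $X_0\in\cM$
\For{$i=0,1,2,\dots$}
\State Draw $U_i$ uniformly from the unit sphere of the tangent space at $X_i$.
\State Independently draw $T_i$ uniformly from $[T,2T]$.
\State Set $X_{i+1}=\gamma_{(X_i,U_i)}(T_i)$.
\EndFor
\end{algorithmic}
\end{algorithm}

Let $K_t$ be the transition kernel of a step of length $t$. The kernel of Algorithm \ref{alg} is $\K=\frac1T\int_T^{2T}K_t\dd t$. The geodesic flow preserves the Liouville probability measure on the unit tangent bundle, so $\Pi$ is stationary for every $K_t$ \cite[Theorem 1]{MS}. We define
\[
\tmix(\epsilon)=\inf\Big\{n:\ \sup_{x}W_2(\K^n(x,\cdot),\Pi)\le\epsilon/\sqrt{\lo}\Big\},\qquad 0<\epsilon\le\tfrac12.
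\]

\begin{rem}
Random step lengths were already suggested in \cite{MS}. Long steps cannot all have the same length: on a round sphere whose circumference divides that length, the walk never moves.
\end{rem}

\section{The velocity conditioned on the position}\label{sec:velocity}

We first show that a law on the sphere with small entropy has a small mean and a nondegenerate covariance. Let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$.

\begin{lemma}\label{lem:sphere}
Let $\nu$ be a probability measure on $\mathbb S^{d-1}$ with $k=\Ent(\nu\mid\sigma)<\infty$, mean $u$ and covariance matrix $\Sigma$. Then
\[
|u|^2\le\frac{2k}{d},\qquad\log\det(d\,\Sigma)\ge-\frac{2(d+1)}{d-1}\,k\ge-6k.
\]
\end{lemma}

\begin{proof}
Comparing even moments with those of a Gaussian gives $\int e^{\langle z,v\rangle}\dd\sigma(v)\le e^{|z|^2/2d}$. The Gibbs inequality with $z=d\,u$ proves the first bound.

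For the second, let $S=\int(1,v)(1,v)^{\top}\dd\nu(v)$. This matrix is positive definite, since $\nu$ has a density, and $\det S=\det\Sigma$. Let $Q$ be the quadratic form on $\R^{d+1}$ with matrix $S^{-1}$, and set
\[
I(Q)=\int Q(1,v)^{-(d-1)/2}\dd\sigma(v).
\]
We have $\int Q(1,v)\dd\nu=d+1$, so the Jensen and Gibbs inequalities give
\begin{equation}\label{eq:gibbs}
-\tfrac{d-1}{2}\log(d+1)\le k+\log I(Q).
\end{equation}

A Lorentz transformation $\Lambda\in O(1,d)$ satisfies $\Lambda(1,v)=s(v)(1,\psi(v))$, where $\psi$ is a conformal diffeomorphism of the sphere with Jacobian $|s|^{-(d-1)}$. Hence $I(Q\circ\Lambda)=I(Q)$. Diagonalizing $Q$ and the Lorentz form simultaneously, we may therefore assume that $Q(w)=\sum_{i=0}^da_iw_i^2$, with $a_i>0$ and $\prod_{i=0}^d a_i=1/\det\Sigma$. Then $Q(1,v)=\sum_{i=1}^d(a_0+a_i)v_i^2$ on the sphere. By H\"older's inequality and the formula for the volume of an ellipsoid,
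\[
I(Q)\le\Big(\int Q(1,v)^{-d/2}\dd\sigma\Big)^{\frac{d-1}{d}}=\prod_{i=1}^d(a_0+a_i)^{-\frac{d-1}{2d}}.
\]
The inequality of arithmetic and geometric means gives $a_0+a_i\ge(d+1)\big(a_0(a_i/d)^d\big)^{1/(d+1)}$. Thus
\[
\log I(Q)\le-\tfrac{d-1}{2}\log(d+1)+\tfrac{d-1}{2(d+1)}\log\det(d\,\Sigma).
\]
Substituting this in \eqref{eq:gibbs} completes the proof.
\end{proof}

Now let $\mu=q_0\Pi$ have a smooth positive density. Let $\gamma$ be a geodesic started from $\mu$ in a uniform direction. The density of $(\gamma(t),\dot\gamma(t))$ with respect to Liouville measure is $(x,v)\mapsto q_0(\gamma_{(x,v)}(-t))$, which is smooth and positive. Write $\mu_t=\mu K_t=q_t\Pi$ for the law of $\gamma(t)$. Write $u_t(x)$, $\Sigma_t(x)$ and $k_t(x)$ for the mean, covariance and relative entropy of the law of $\dot\gamma(t)$ given $\gamma(t)=x$. Set
\[
h(t)=\Ent(\mu_t),\qquad k(t)=\int k_t\dd\mu_t\ge0.
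\]
Both are continuous in $t$. Liouville's theorem and the chain rule for entropy give
\begin{equation}\label{eq:chain}
h(t)+k(t)=\Ent(\mu).
\end{equation}

For a smooth function $\phi$ and a smooth vector field $Y$ we have $\frac{\mathrm d}{\mathrm dt}\E\phi(\gamma)=\E\langle\nabla\phi,\dot\gamma\rangle$ and $\frac{\mathrm d}{\mathrm dt}\E\langle Y,\dot\gamma\rangle=\E\langle\nabla_{\dot\gamma}Y,\dot\gamma\rangle$. These are the weak forms of
\[
\partial_tq+\dv(qu)=0,\qquad\partial_t(qu)+\dv\big(q(u\otimes u+\Sigma)\big)=0.
\]
So the flow of the time-dependent field $u_t$ carries $\mu_t$ to $\mu_{t+s}$, and its trajectories have acceleration
\begin{equation}\label{eq:accel}
a=\partial_tu+\nabla_uu=-q^{-1}\dv(q\Sigma).
\end{equation}
Coupling by this flow and using Lemma \ref{lem:sphere}, we get
\begin{equation}\label{eq:speed}
W_2(\mu_t,\mu_{t'})\le\int_t^{t'}\|u_s\|_{L^2(\mu_s)}\dd s\le\int_t^{t'}\sqrt{2k(s)/d}\dd s\qquad(t\le t').
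\end{equation}

\section{Contraction of entropy}\label{sec:contraction}

We keep the notation of Section \ref{sec:velocity} and set
\[
\Phi(t)=\tfrac12W_2(\mu_t,\Pi)^2,\qquad b=1+4\nl/\lo.
\]
The next lemma is a Riemannian version of the differential inequalities in \cite{Lu,LL2,MSWW}.

\begin{lemma}\label{lem:accel}
Assume \eqref{A}. For every $t$,
\[
\limsup_{s\to0}\frac{\Phi(t+s)+\Phi(t-s)-2\Phi(t)}{s^2}\le\frac{6b\,k(t)-h(t)}{d}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and drop it from $q$, $u$ and $\Sigma$. Let $\exp(-\nabla\varphi)$ be the optimal map from $\mu_t$ to $\Pi$. Put $r=|\nabla\varphi|$, so that $\int r^2\dd\mu_t=2\Phi(t)$. Since $r\le\pi/\sqrt{\lo}$, we have $1+\frac13\nl r^2\le b$.

The flow of $u$ from time $t$ to time $t+s$ sends $x$ to $\exp_x(su+\frac12s^2a+\cO(s^3))$. Couple this point with $\exp_x(-\nabla\varphi)$ and apply \eqref{eq:hinge}. On adding the resulting bounds for $\Phi(t+s)$ and $\Phi(t-s)$, the first-order terms cancel. The $\limsup$ is therefore at most
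\[
\int\big(b|u|^2+\langle\nabla\varphi,a\rangle\big)\dd\mu_t .
\]
Insert \eqref{eq:accel} and integrate by parts. The tensor $q\Sigma$ is smooth and positive, and the singular part of the Hessian of $\varphi$ is negative semidefinite. So the last integral is at most
\[
\Gamma=\int\big(b|u|^2+\tr(\Sigma\,\nabla^2\varphi)\big)\dd\mu_t .
\]

Take $\theta=1/b$ in \eqref{eq:MA}, and define
\[
N=\big(1+\tfrac13\nl\theta^2r^2\big)I-\theta\nabla^2\varphi,\qquad\ell=\log q-\log(q^\theta\circ F_\theta).
\]
Distance comparison gives $N\ge H_\theta-\theta\nabla^2\varphi\ge0$, and volume comparison gives $Y_\theta\le1$. Hence $\log\det N\ge\ell$ almost everywhere. By Lemma \ref{lem:sphere},
\[
\tr(\Sigma N)\ge\big(\det(d\,\Sigma)\det N\big)^{1/d}\ge1+\frac{\ell-6k_t}{d}.
\]
Since $\tr\Sigma=1-|u|^2$, it follows that
\[
|u|^2+\theta\tr(\Sigma\,\nabla^2\varphi)\le\tfrac13\nl\theta^2r^2+\frac{6k_t-\ell}{d}.
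\]
By \eqref{eq:convex},
\[
\int\ell\dd\mu_t=\Ent(\mu_t)-\Ent(\mu_t^\theta)\ge\theta h(t)+(d-1)\lo\,\theta(1-\theta)\Phi(t).
\]
Integrating the previous inequality and multiplying by $b$, we obtain
\[
\Gamma\le\frac{6b\,k(t)-h(t)}{d}+\Big(\frac23\nl\theta-\frac{d-1}{d}\lo(1-\theta)\Big)\Phi(t).
\]
The last term is nonpositive, because $\lo(1-\theta)=4\nl\theta$ and $d\ge2$.
\end{proof}

\begin{thm}\label{thm:entropy}
Assume \eqref{A}, let $T>0$, and define
\begin{equation}\label{eq:lambda}
\lambda=\Big(28+\frac{96\,\nl}{\lo}+\frac{64}{\lo T^2}\Big)^{-1}.
\end{equation}
Every probability measure $\mu$ on $\cM$ satisfies
\[
\Ent(\mu\K)\le\frac1T\int_T^{2T}\Ent(\mu K_t)\dd t\le(1-\lambda)\Ent(\mu).
\]
In particular, if $\sec\ge\lo$ and $T=1/\sqrt{\lo}$, then $\Ent(\mu\K)\le\frac{91}{92}\Ent(\mu)$.
\end{thm}

\begin{proof}
The first inequality is convexity of entropy. For the second, suppose first that $\mu\ne\Pi$ has a smooth positive density. Put
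\[
E=\Ent(\mu),\qquad z=\frac1{TE}\int_T^{2T}k(t)\dd t.
\]
By \eqref{eq:chain}, we must show that $z\ge\lambda$.

The bound in Lemma \ref{lem:accel} equals $((6b+1)k(t)-E)/d$, which is continuous in $t$. Subtract a second antiderivative of it from $\Phi$. The result is a continuous function whose upper symmetric second derivative is everywhere nonpositive, so it is concave. Therefore
\begin{align*}
\Phi(T)+\Phi(2T)-2\Phi(\tfrac32T)&\le\frac1d\int_T^{2T}\Big(\frac T2-\Big|t-\frac{3T}2\Big|\Big)\big((6b+1)k(t)-E\big)\dd t\\
&\le\frac{ET^2}{4d}\big(2(6b+1)z-1\big).
\end{align*}
On the other hand, \eqref{eq:T2} and \eqref{eq:chain} give $W_2(\mu_t,\Pi)\le\sqrt{2E/(d\lo)}$ for all $t$. By \eqref{eq:speed} and Cauchy--Schwarz, the left side is thus at least
\[
-\sqrt{\frac{2E}{d\lo}}\int_T^{2T}\sqrt{\frac{2k(t)}d}\dd t\ge-\frac{2ET}{d}\sqrt{\frac z{\lo}}.
\]
Comparing the two bounds,
\[
1\le2(6b+1)z+\frac8T\sqrt{\frac z{\lo}}\le2(6b+1)z+\frac12+\frac{32z}{\lo T^2}.
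\]
This rearranges to $z\ge\lambda$.

For general $\mu$ of finite entropy, run the heat flow from $\mu$ for time $1/j$. This gives measures $\mu^{(j)}$ with smooth positive densities such that $\Ent(\mu^{(j)})\le\Ent(\mu)$ and $\mu^{(j)}K_t\to\mu K_t$ weakly for every $t$. Lower semicontinuity of entropy and Fatou's lemma finish the proof.
\end{proof}

\begin{rem}
When $\nl=0$ we have $\theta=1$, and the proof uses $\lo$ only through \eqref{eq:T2}. So Theorem \ref{thm:entropy} holds on every closed manifold with $\sec\ge0$, for any $\lo$ such that \eqref{eq:T2} is valid.
\end{rem}

\section{Bounding the Mixing Time}\label{sec:mixing}

Let $\mu_{x,r}$ be the uniform distribution on the ball $B(x,r)$, where $r\le\pi/\sqrt{\lo}$. Under \eqref{A} alone, Theorem \ref{thm:entropy}, \eqref{eq:BG} and \eqref{eq:T2} give
\begin{equation}\label{eq:ball}
W_2(\mu_{x,r}\K^n,\Pi)^2\le\frac2{\lo}\,e^{-\lambda n}\log\frac{\pi}{r\sqrt{\lo}}.
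\end{equation}
This bound involves neither $d$ nor $\up$. Its dependence on $r$ is so weak that we can let $r$ be exponentially small in $n$.

\begin{thm}\label{thm:mixing}
Assume \eqref{A} and \eqref{B}, and let $\lambda$ be as in \eqref{eq:lambda}. For all $T>0$, $x\in\cM$ and $n\ge0$,
\[
W_2(\K^n(x,\cdot),\Pi)\le\frac1{\sqrt{\lo}}\bigg(\pi+\sqrt{\frac{2+4T\sqrt{\up}}{\lambda}}\bigg)e^{-\lambda n/4}.
\]
In particular, for $T=1/\sqrt{\lo}$:
\begin{enumerate}
\item if $\lo\le\sec\le\up$, then $\tmix(\epsilon)=\cO(\log\kappa+\log\frac1\epsilon)$;
\item if $\Ric\ge(d-1)\lo$ and $|\sec|\le\up$, then $\tmix(\epsilon)=\cO(\kappa\log\frac\kappa\epsilon)$.
\end{enumerate}
\end{thm}

\begin{proof}
As in \cite[Section 5]{MS}, couple steps from two points by transporting the direction in parallel along a minimizing geodesic between them. Use the same length for both steps. The family of geodesics interpolating between the two steps has Jacobi fields $J$ with $|J(0)|=1$ and $J'(0)=0$. By \eqref{B} we have $|J''|\le\up|J|$, so $|J(t)|\le\cosh(t\sqrt{\up})$. One step therefore multiplies the distance by at most $e^{2T\sqrt{\up}}$, and
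\[
W_2(\K^n(x,\cdot),\mu_{x,r}\K^n)\le re^{2nT\sqrt{\up}}.
\]
Choose $r=\pi\lo^{-1/2}e^{-n(1+2T\sqrt{\up})}$. By \eqref{eq:ball} and the triangle inequality,
\[
\sqrt{\lo}\,W_2(\K^n(x,\cdot),\Pi)\le\pi e^{-n}+\sqrt{n(2+4T\sqrt{\up})}\;e^{-\lambda n/2}.
\]
Since $ne^{-\lambda n/2}\le1/\lambda$, the bound follows. For (1) take $\nl=0$, and for (2) take $\nl=\up$.
\end{proof}

A single short step spreads out the starting point more effectively than a long one.

\begin{thm}\label{thm:short}
Assume \eqref{A} and \eqref{B}. Let $X_1=\exp_xV$, where $V$ is uniform in the ball of radius $1/\sqrt{\up}$ in the tangent space at $x$, and continue from $X_1$ with Algorithm \ref{alg}. The law $\Pi_{n+1}$ of $X_{n+1}$ satisfies
\[
\Ent(\Pi_{n+1})\le d\,e^{-\lambda n}\log(12\sqrt\kappa).
\]
In particular, assume \eqref{S} and take $T=1/\sqrt{\lo}$. Then $\cO(\log\log(3\kappa)+\log\frac1\epsilon)$ steps give $W_2$ error $\epsilon/\sqrt{\lo}$, and $\cO(\log\log(3\kappa)+\log\frac d\epsilon)$ steps give total variation error $\epsilon$.
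\end{thm}

\begin{proof}
Put $r=1/\sqrt{\up}$. By Rauch's theorem, $\exp_x$ is nonsingular on the open ball of radius $\pi r$, and its Jacobian is at least $(\sin1)^d$ on the ball of radius $r$. It need not be injective, so we count preimages as in \cite{CGT}. Let $N_s(y)$ be the number of $v$ with $|v|<s$ and $\exp_xv=y$.

Any $y,z\in B(x,r)$ are joined by a path of length less than $2r$. By the Gauss lemma, this path lifts, from each preimage of $y$ of norm less than $r$, to a path in the ball of radius $3r$. Distinct lifts have distinct endpoints, so $N_r(y)\le N_{3r}(z)$. Integrate over $z$, and use that the Jacobian of $\exp_x$ is at most $1$:
\[
N_r(y)\vol B(x,r)\le\int N_{3r}\dd\mathrm{vol}\le\omega_d(3r)^d,
\]
where $\omega_d$ is the volume of the Euclidean unit ball. By \eqref{eq:BG}, the density of $X_1$ with respect to $\Pi$ is therefore at most
\[
\frac{N_r(y)\vol\cM}{\omega_dr^d(\sin1)^d}\le\frac{(3/\sin1)^d}{\Pi(B(x,r))}\le(12\sqrt\kappa)^d.
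\]
Now apply Theorem \ref{thm:entropy}, followed by \eqref{eq:T2} or Pinsker's inequality.
\end{proof}

\section{Lower Bounds on the Mixing Time}\label{sec:lower}

\subsection{Positive sectional curvature}

\begin{thm}\label{thm:lower}
There are universal constants $c,\epsilon_0>0$ with the following property. Let $0<\lo\le\up$, $0<\epsilon\le\epsilon_0$ and $T=1/\sqrt{\lo}$.
\begin{enumerate}
\item There are a manifold satisfying \eqref{S} and a starting point from which Algorithm \ref{alg} needs at least $c(\log\kappa+\log\frac1\epsilon)$ steps to reach $W_1$ error $\epsilon/\sqrt{\lo}$.
\item There are a manifold satisfying \eqref{S} and a starting point from which the walk of Theorem \ref{thm:short} needs at least $c(\log\log(3\kappa)+\log\frac1\epsilon)$ steps to reach that error.
\end{enumerate}
\end{thm}

The construction is suggested by a classical fact. On an ellipsoid with three distinct axes, the geodesics through an umbilic point converge to the ellipse that contains the umbilics \cite{Kl}. A long step from an umbilic thus ends very close to a curve. We arrange $n$ such traps in a chain, on a tiny, nearly round sphere. This sphere is the cross-section of a thin spindle, and we shift the volume of the spindle along its axis in a way that a trapped walk does not feel.

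In this subsection $C$, $c$ and the constants in $\cO(\cdot)$ are universal. We fix a small constant $\beta>0$, then a large constant $A$, and then let $n\to\infty$. For $1\le k\le n+1$ set
\[
d=4^n,\quad\rho=n^{-2},\quad\Lambda_k=n^5A^{n+1-k},\quad\alpha=\frac{\rho^4}{\Lambda_1},\quad\eta_k=\frac{\alpha\Lambda_k}{\rho},\quad\delta_k=e^{-\sqrt A\,\Lambda_k}.
\]
Note that $\eta_1=\rho^3$ and $\sum_{j\ge k}\eta_j\le2\eta_k$. Also $\log(1/\alpha)$ grows linearly in $n$, so $\delta_k$ is eventually smaller than any fixed power of $\alpha$.

\medskip
\noindent\textbf{The cross-section.} Let $F=\mathbb S^{d-1}\subset\R^d$. Using the round metric, identify $T^*F$ with the set of pairs $(x,p)$ with $|x|=1$ and $p\perp x$. Write $\R^d=\R^{2^k}\oplus V_k$, where $V_k$ is spanned by the coordinates of index greater than $2^k$. Split $x=(x_k,Z_k)$ and $p=(Q_k,P_k)$ accordingly. Let $E_k$ be the isometry from $\R^{2^k}$ onto $V_k\cap V_{k+1}^\perp$ that shifts indices by $2^k$.

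Identify the bivector $v\wedge w$ with the skew map $y\mapsto\langle v,y\rangle w-\langle w,y\rangle v$, and give bivectors their usual inner product. For a constant bivector $B$, the Hamiltonian $\langle x\wedge p,B\rangle=\langle Bx,p\rangle$ generates the rotation $(\dot x,\dot p)=(Bx,Bp)$. Define elements of $\bigwedge^2V_k$ by
\[
\Omega_k=Z_k\wedge P_k,\qquad B_k=P_k\wedge E_kx_k-Z_k\wedge E_kQ_k.
\]
Note that $|Z_k|$ and $|\Omega_k|$ are nonincreasing in $k$.

Fix smooth functions $\chi,\psi$ with values in $[0,1]$. Let $\chi$ be supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $\psi$ be supported in $[\frac12,1]$ and equal to $1$ on $[0.6,0.9]$. Put $\psi_k=\psi(|Z_k|/\rho)$ and
\[
G_r(x,p)=\frac12|p|^2+\chi(r)\Big(-\frac{\beta r}2|\Omega_{n+1}|^2+\sum_{k=1}^n\eta_k\psi_k\langle\Omega_k,B_k\rangle\Big).
\]
This is a positive definite quadratic form in $p$. Let $g_r$ be the metric on $F$ whose dual quadratic form is $2G_r$.

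\medskip
\noindent\textbf{The spindle.} Consider the ellipsoid $\{(s,y)\in\R\times\R^d:s^2+|y|^2/\alpha^2=1\}$. Let $r$ be signed distance from the equator $s=0$, so that the metric is $\mathrm dr^2+\alpha^2f(r)^2g_F$ with $g_F$ round. The principal curvatures are $\alpha/w^3$ (once) and $1/(\alpha w)$, for a function $w$ with values in $[\alpha,1]$. Hence the sectional curvatures lie in $[1,\alpha^{-4}]$, and $-f''/f\ge1$. As $\alpha\to0$, the function $f$ converges smoothly to $\sqrt{1-r^2}$ on $[-\frac12,\frac12]$. Let $\cM_n$ be this ellipsoid with the modified metric
\[
\mathrm dr^2+\alpha^2f(r)^2g_r .
\]

\begin{lemma}\label{lem:geometry}
If $\beta$ is small enough and $n$ is large, then $\cM_n$ satisfies $\frac14\le\sec\le\alpha^{-4}$. Moreover, $\Pi(|r|\le\beta/4)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Only the region $|r|<\frac12$ has been modified. Measure tensors by their supremum over unit vectors. The quantities $|\Omega_{n+1}|^2$ and $\langle\Omega_k,B_k\rangle$ are sums of boundedly many products of inner products, involving linear maps of norm at most $1$. The first two derivatives of $\psi_k$ are $\cO(\rho^{-2})$. So $g_r-g_F$ and its first two derivatives in $(r,x)$ are $\cO(\beta+\rho)=\cO(\beta)$, with constants independent of $d$.

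The shape operator of a level set of $r$ is $(f'/f)I+\frac12g_r^{-1}\partial_rg_r$. For orthonormal $X,Y$ tangent to the level set, the Riccati, Gauss and Codazzi equations give
\[
\sec(Y,\partial_r)=-\frac{f''}f+\cO(\beta),\quad\sec(X,Y)=\frac{1+\cO(\beta)}{\alpha^2f^2}+\cO(1),\quad R(X,Y,Y,\partial_r)=\cO\Big(\frac\beta\alpha\Big).
\]
Every $2$-plane has an orthonormal basis of the form $Y$, $\cos\vartheta\,\partial_r+\sin\vartheta\,X$. For small $\beta$ its curvature is at most $C\alpha^{-2}$, and at least
\[
\tfrac12\cos^2\vartheta+\tfrac12\alpha^{-2}\sin^2\vartheta-C\beta\alpha^{-1}|\sin\vartheta\cos\vartheta|\ge\tfrac14.
\]

For the second claim, note that $|\Omega_{n+1}|$ is $|Z_{n+1}|$ times the length of the projection of $p$ onto the tangent space of the $SO(V_{n+1})$-orbit of $x$. That orbit has dimension $D=d-2^{n+1}-1=d-o(d)$ for almost every $x$. Since $\eta_1\to0$, the volume density of $g_r$ relative to $g_F$ is $(1-\beta r|Z_{n+1}|^2)^{-D/2}e^{o(d)}$ for $|r|\le\frac14$. Also $|Z_{n+1}|=1-o(1)$ on at least half of $F$. Up to normalization, the $r$-marginal of $\Pi$ therefore has density
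\[
\exp\Big(\frac d2\log\frac{1-r^2}{1-\beta r}+o(d)\Big)\quad\text{on }[0,\tfrac14],
\]
and density at most $e^{o(d)}$ on $[-\frac14,0]$. The function $(1-r^2)/(1-\beta r)$ is strictly increasing on $[0,\beta/2]$, and the claim follows.
\end{proof}

We run the walk on $\cM_n$ with $\lo=\frac14$ and $T=2$. Call a point $(r,x)$ \emph{$k$-trapped} if
\[
|Z_k|\le\delta_k,\qquad|Z_{k-1}|\ge8\rho,\qquad f(r)^2\ge1-2k\rho.
\]
Here and below, conditions on $Z_{k-1}$ are omitted when $k=1$. Since $f(r)\le\cos r$, trapped points have $|r|=\cO(n^{-1/2})$.

\begin{lemma}\label{lem:trap}
Let $A$ be a sufficiently large constant, let $n$ be large, and let $1\le k\le n$. A step from a $k$-trapped point ends at a $(k+1)$-trapped point with probability $1-\cO(\rho)$.
\end{lemma}

\begin{proof}
Unit-speed geodesics are the trajectories of energy $\frac12$ of the Hamiltonian
\begin{equation}\label{eq:ham}
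\tfrac12p_r^2+\frac{G_r(x,\hat p)}{\alpha^2f(r)^2}.
\end{equation}
Write $p=\hat p/|\hat p(0)|$.

\emph{Step 1: the initial direction.} At a $k$-trapped point every $\psi_j$ vanishes, and $|\Omega_{n+1}|\le\delta_k|p|$. So the metric there agrees with that of the ellipsoid up to a factor $1+\cO(\delta_k^2)$. For the ellipsoid, $\E p_r^2=1/d$ and $\E|Q_{k+1}|^2\le2^{n+1}/(d-1)$. Hence, with probability $1-\cO(\rho)$,
\begin{equation}\label{eq:init}
p_r(0)^2\le\rho,\qquad|Q_{k+1}(0)|\le\tfrac12.
\end{equation}
Fix such a direction. Then $\nu:=|P_k(0)|\ge\sqrt3/2$ and $|\Omega_k(0)|\le\delta_k$.

Consider the largest interval $[0,t_*]\subseteq[0,4]$ on which
\begin{equation}\label{eq:boot}
|r|\le\tfrac14,\qquad|p|\le2,\qquad|Z_{k-1}|\ge\rho,\qquad|\Omega_k|\le\delta_k^{1/2}.
\end{equation}
Steps 2--5 show that these inequalities are strict throughout $[0,t_*]$, so that $t_*=4$.

\emph{Step 2: a rotating great circle.} On $[0,t_*]$ introduce the time $\tau$ with $\mathrm d\tau=|\hat p(0)|(\alpha f)^{-2}\dd t$. Then
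\begin{equation}\label{eq:clock}
\frac1{2\alpha}\le\frac{\mathrm d\tau}{\mathrm dt}\le\frac2\alpha,
\end{equation}
and in this time $(x,p)$ follows the Hamiltonian flow of $G_{r(\tau)}$. Dots denote derivatives in $\tau$.

The terms of $G_r$ with $j<k$ vanish together with their derivatives, because $|Z_j|\ge\rho$. The term in $|\Omega_{n+1}|^2$ generates a rotation of $V_{n+1}$. For $j\ge k$, the product rule splits the Hamiltonian field of $\langle\Omega_j,\eta_j\psi_jB_j\rangle$ into two parts. The first is the rotation by $\eta_j\psi_jB_j$. The second, which we call $\mathcal E_j$, is computed with $\Omega_j$ frozen, and satisfies $|\mathcal E_j|\le C\eta_j\rho^{-1}|\Omega_k|$. Thus
\[
(\dot x,\dot p)=(p,-|p|^2x)+(\mathcal Bx,\mathcal Bp)+\mathcal E,\qquad\mathcal B=\eta_k\psi_kB_k+\mathcal B',
\]
where $\mathcal B'\in\bigwedge^2V_{k+1}$, and $\mathcal E=\sum_{j\ge k}\mathcal E_j$ satisfies $|\mathcal E|\le\delta_k^{1/2}$.

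Define $\mathcal R(\tau)\in SO(V_k)$ by $\dot{\mathcal R}=\mathcal B\mathcal R$ and $\mathcal R(0)=I$. Then $\mathcal R^{-1}(x,p)$ solves the round geodesic equation with a forcing term of size at most $\delta_k^{1/2}$. It follows first that $|p|^2=1+\cO(\tau\delta_k^{1/2})$. It then follows, by Duhamel's formula for the harmonic oscillator, that $\mathcal R^{-1}(x,p)$ is within $C(1+\tau)^2\delta_k^{1/2}$ of the great circle with the same initial data.

Put $\Delta=\delta_k^{1/3}$ and $\xi(\tau)=\mathcal R(\tau)P_k(0)/\nu$, a unit vector in $V_k$. Since $\tau\le8/\alpha$, the following hold up to errors $\cO(\alpha\Delta)$:
\begin{equation}\label{eq:circle}
\begin{aligned}
x_k&=x_k(0)\cos\tau+Q_k(0)\sin\tau,&\qquad Z_k&=\nu\sin\tau\;\xi,\\
Q_k&=-x_k(0)\sin\tau+Q_k(0)\cos\tau,&P_k&=\nu\cos\tau\;\xi.
\end{aligned}
\end{equation}

\emph{Step 3: the direction $\xi$ is focused.} Let $e=E_kx_k(0)/|x_k(0)|$, a unit vector orthogonal to $V_{k+1}$. By \eqref{eq:circle},
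\[
B_k=\nu\,\xi\wedge e+\cO(\alpha\Delta).
\]
Let $\Theta(\tau)=\int_0^\tau\eta_k\psi_k$. By \eqref{eq:circle} and the choice of $\psi$, each interval of length $\pi$ contributes an amount comparable to $\eta_k\rho$, so
\begin{equation}\label{eq:Theta}
c\,\eta_k\rho\,(\tau-\pi)\le\Theta(\tau)\le C\eta_k\rho\,(\tau+\pi).
\end{equation}
Put $y=1-\langle\xi,e\rangle$. Since $\dot\xi=\mathcal B\xi$ and $\mathcal B'e=0$,
\[
\dot y=-\nu\,\dot\Theta\,y(2-y)+\cO(\alpha\Delta).
\]
By \eqref{eq:init}, $y(0)\le1.6$. Hence $y\le1.7$ throughout, so $\nu(2-y)\ge\frac14$ and $y\le2e^{-\Theta/4}+C\Delta$. As $e\perp V_{k+1}$ and $|\xi-e|^2=2y$, we conclude that
\begin{equation}\label{eq:focus}
|Z_{k+1}|\le2e^{-\Theta/8}+C\sqrt\Delta.
\end{equation}

\emph{Step 4: the angular momentum stays small.} The round geodesic flow and rotations of $V_k$ preserve $|\Omega_k|$, so only the fields $\mathcal E_j$ change it.

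The function $\psi_k$ is invariant under $SO(V_k)$, so its Hamiltonian flow preserves $\Omega_k$. Hence the derivative of $\psi_k$ does not contribute, and $\mathcal E_k$ changes $|\Omega_k|$ at a rate of at most $C\dot\Theta|\Omega_k|$.

The fields $\mathcal E_j$ with $j>k$ together change it at a rate of at most $C\eta_k\rho^{-1}|\Omega_k|$. They vanish unless $|Z_{k+1}|\ge\rho/2$. By \eqref{eq:Theta} and \eqref{eq:focus}, this can happen only while $\eta_k\tau\le C\rho^{-1}\log n$. Gronwall's inequality now gives
\[
|\Omega_k|\le\delta_k\exp\big(C\Theta+C\rho^{-2}\log n\big)\le\delta_ke^{C\Lambda_k}.
\]
The constant $C$ does not depend on $A$. So for large $A$ the right side is less than $\delta_k^{1/2}$.

\emph{Step 5: the remaining inequalities.} Step 2 gives $|p|<2$.

For $k\ge2$ write $Z_{k-1}=(z,Z_k)$, where $z$ consists of the last $2^{k-1}$ coordinates of $x_k$. Then $|z(0)|\ge7\rho$. If $|\sin\tau|\ge3\rho$, then \eqref{eq:circle} gives $|Z_k|\ge2\rho$. Otherwise it gives $|z|\ge7\rho|\cos\tau|-\frac32\rho-\cO(\alpha\Delta)\ge2\rho$. In both cases $|Z_{k-1}|\ge2\rho$.

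Along the geodesic, $\frac{\mathrm d}{\mathrm dt}G_r(x,\hat p)=p_r\,\partial_rG_r(x,\hat p)=\cO(\delta_k|\hat p(0)|^2)$. So $G_r(x,\hat p)$ changes by a factor $1+\cO(\delta_k)$. Conservation of \eqref{eq:ham} and \eqref{eq:init} then yield
\begin{equation}\label{eq:axis}
f(r(t))^2\ge f(r(0))^2(1-\rho)(1-C\delta_k)\ge1-2(k+1)\rho.
\end{equation}
In particular $|r|<\frac14$. This proves that $t_*=4$.

\emph{Step 6: the endpoint.} The step length is uniform on $[2,4]$, so it corresponds to a time $\tau\ge1/\alpha$. By \eqref{eq:Theta} and \eqref{eq:focus}, for large $A$ and $n$,
\[
|Z_{k+1}|\le2e^{-c\Lambda_k}+C\delta_k^{1/6}\le e^{-\Lambda_k/\sqrt A}=\delta_{k+1}.
\]
By \eqref{eq:circle}, $|Z_k|\ge8\rho$ unless $|\sin\tau|\le10\rho$. By \eqref{eq:clock}, this exception has probability $\cO(\rho)$. Together with \eqref{eq:axis}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
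By scaling we may take $\lo=\frac14$. Start the walk on $\cM_n$ at a point with $r=0$ and $Z_1=0$, which is $1$-trapped. By Lemma \ref{lem:trap}, with probability $1-\cO(1/n)$ the points $X_0,\dots,X_n$ are all trapped, and so have $|r|=\cO(n^{-1/2})$. Testing against the $1$-Lipschitz function $\min(|r|,\beta/4)$ and using Lemma \ref{lem:geometry}, we see that for large $n$ each of these points has law at $W_1$ distance more than $\beta/5$ from $\Pi$.

The manifold $\cM_n$ satisfies \eqref{S} as soon as $\up\ge\alpha^{-4}$, and $\log(1/\alpha)=\cO(n)$ now that $A$ is fixed. For large $\kappa$ we may therefore take $n\ge c\log\kappa$. This gives the term $\log\kappa$ in (1), with $\epsilon_0=\beta/10$.

If $\up\ge(4/(\alpha\delta_1))^2$, then a first step of length at most $1/\sqrt{\up}$ still ends at a $1$-trapped point, and the same argument applies. Since $\log\log(1/(\alpha\delta_1))=\cO(n)$, for large $\kappa$ we may take $n\ge c\log\log\kappa$. This gives the corresponding term in (2).

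Finally, consider the round sphere of curvature $\lo$. The function $\phi=\lo^{-1/2}\cos(\sqrt{\lo}\dist(x,\cdot))$ is $1$-Lipschitz, has mean zero, and satisfies $K_t\phi=\cos(t\sqrt{\lo})\phi$. Hence $\K\phi=(\sin2-\sin1)\phi$, and $W_1(\K^j(x,\cdot),\Pi)\ge15^{-j}/\sqrt{\lo}$. A short first step only contributes a factor of at least $\cos1$. So both walks need $c\log\frac1\epsilon$ steps on the sphere, which also covers the case of bounded $\kappa$. In each of (1) and (2), take the worse of the two examples.
\end{proof}

\subsection{Positive Ricci curvature}

The next example contains a circle that shrinks rapidly in the direction of increasing volume. Shrinking circles of this kind appear in the examples of positive Ricci curvature of Nabonnand \cite{Nab} and Wei \cite{Wei}.

\begin{thm}\label{thm:ricci}
For every large integer $s$ there is a metric on the sphere of dimension $d=5s^2$ with $\Ric\ge(d-1)/2$ and $|\sec|\le2s^2$, together with a starting point, for which the following holds. If the directions are uniform and the step lengths are chosen by any rule whatever, then the law of $X_n$ is at $W_1$ distance at least $\frac13$ from $\Pi$ for all $n\le s/(8\log d)$.
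\end{thm}

Here $\kappa=4s^2$, so the number of steps is of order $\sqrt\kappa/\log\kappa$, and also of order $\sqrt d/\log d$.

\begin{proof}
On $[0,\frac\pi2]\times\mathbb S^{d-2}\times\mathbb S^1$ take the metric
\[
\mathrm dr^2+\sin^2r\;g_{\mathbb S^{d-2}}+w(r)^2\,\mathrm d\vartheta^2,\qquad w(r)=e^{s\cos^2r}\cos r.
\]
It closes up to a smooth metric on $\mathbb S^d$. As for any doubly warped product \cite{Pet}, the curvature operator is diagonal in the natural frame. For $X,Y$ tangent to $\mathbb S^{d-2}$, its eigenvalues are
\begin{gather*}
\sec(X,Y)=\sec(X,\partial_r)=1,\qquad\sec(X,\partial_\vartheta)=1+2s\cos^2r,\\
\sec(\partial_r,\partial_\vartheta)=-w''/w=1+2s\cos2r-4s\sin^2r-s^2\sin^22r.
\end{gather*}
For large $s$ these lie in $[-2s^2,2s^2]$, and $\Ric\ge d-2-2s^2\ge(d-1)/2$.

The Killing field $\partial_\vartheta$ has length $w$, and $\langle\dot\gamma,\partial_\vartheta\rangle$ is constant along every geodesic $\gamma$. Let $\zeta_i$ be the component of $U_i$ in the direction of $\partial_\vartheta$. Then $w(X_{i+1})\ge|\zeta_i|\,w(X_i)$, whatever the step length. The density of $\zeta_i$ is at most $\sqrt d$, so $\E\log(1/|\zeta_i|)\le\log d$ for large $d$.

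Start at $r=0$, where $w=e^s$. For $n\le s/(8\log d)$, Markov's inequality shows that $w(X_n)\ge e^{s/2}$ with probability at least $\frac34$. On this event the $1$-Lipschitz function $y=\cos^2r$ is at least $\frac12$ at $X_n$. Under $\Pi$, the density of $y$ is proportional to $(1-y)^{(d-3)/2}e^{sy}$, so its mean is $\cO(1/d)$. The $W_1$ distance is therefore at least $\frac38-\cO(1/d)$.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

We close with three questions that our results do not settle.

\subsection{The exponent under a Ricci bound}
When $\Ric\ge(d-1)\lo$ and $|\sec|\le\up$, Theorems \ref{thm:mixing} and \ref{thm:ricci} place the worst-case mixing time between $\sqrt\kappa$ and $\kappa$, up to logarithmic factors. We have not determined the correct power.

\subsection{Other step lengths}
Theorem \ref{thm:lower} shows that our analysis of the two walks in Section \ref{sec:mixing} is sharp. It does not show that $\log\log\kappa$ steps are needed for \emph{every} choice of step lengths. A schedule that depends on $\up$ and mixes many scales might evade the traps of Lemma \ref{lem:trap}.

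\subsection{Approximating long geodesics}
Like the main theorem of \cite{MS}, our bounds concern exact geodesics. The numerical analysis in \cite[Section 8]{MS} uses the fact that short geodesics with parallel initial velocities do not separate, and this fails for long ones. It would be useful to know how much of the saving in total length survives discretization.

\end{document}
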